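\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{defn}{Definition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Var}{\operatorname{Var}}

\title{The drift velocity of biased exclusion on percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ramaswamy and Barma predicted that biased random walks with hard-core exclusion on a supercritical percolation cluster have positive drift velocity in every finite field. We prove this on the Bethe lattice and on all nonamenable sofic Cayley graphs. On $\Z^d$, where positivity remains open, we show that the mean displacement is at least of order $t^{(d-1)/(d+1)}/\log t$, however strong the field is.
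\end{abstract}

\section{Introduction}

Physicists describe a gas driven through a disordered medium by an exclusion process on a percolation cluster. We define this process on a Cayley graph. Let $\Gamma$ be a group with identity $o$ and a finite symmetric generating set $S\not\ni o$, and let $G$ be the graph with edges $\{x,xs\}$, $s\in S$. The {\bf field} is a nonzero homomorphism $h:\Gamma\to\R$. One example is $\Z^d$, $d\ge2$, with $h(x)=\ell\cdot x$. Another is its mean-field version, the Bethe lattice: $\Gamma$ is free on $d\geq2$ generators, and $h$ sends the $i$-th generator to $\ell_i$.

Fix $p\in(p_c(G),1)$ and $\rho\in(0,1)$. Let $\omega$ be i.i.d.\ bond percolation with law $P_p$, let $I$ be the union of its infinite clusters, and put $\theta=P_p(o\in I)$. At time $0$ each vertex independently holds a particle with probability $\rho$. Each oriented edge $(x,y)$ carries a Poisson clock of rate
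\[
q(x,y)=e^{h(y)-h(x)}.
\]
When it rings, a particle at $x$ moves to $y$, provided that the edge is open and $y$ is empty. Let $\eta_t\in\{0,1\}^\Gamma$ be the configuration at time $t$. We write $\PP$ for the joint law of all these variables and $\mu_t$ for the law of $(\omega,\eta_t)$. If $\eta_0(o)=1$, let $Z_t$ be the position of the particle which starts at $o$. The {\bf mean displacement} is
\[
D(t)=\E\big(h(Z_t)\,\big|\,\eta_0(o)=1,\ o\in I\big).
\]

A lone particle in a strong field is held up by dead ends. Barma and Dhar \cite{BD} predicted that its speed vanishes. On $\Z^d$ this was proved by Berger, Gantert and Peres \cite{BGP} and by Sznitman \cite{Sz}. Fribergh and Hammond \cite{FH} showed that the displacement is then $t^{\gamma+o(1)}$, with $\gamma$ inversely proportional to the strength of the field. In 1987, Ramaswamy and Barma \cite{RB} argued that exclusion removes this transition, because the traps fill up.

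Our first theorem confirms their prediction in the nonamenable case. Recall that all amenable groups and all residually finite groups are sofic \cite{W}.

\begin{thm}\label{main}
Let $\Gamma$ be nonamenable and sofic. For every field $h$, every $p\in(p_c,1)$ and every $\rho\in(0,1)$, the laws $\mu_t$ converge weakly as $t\to\infty$, and
\[
\lim_{t\to\infty}\frac{D(t)}{t}\quad\text{exists and is strictly positive.}
\]
\end{thm}

The theorem covers the Bethe lattice, its product with $\Z^k$, and the hyperbolic lattices given by surface groups. The original prediction concerns Euclidean lattices.

\begin{conjecture}[\cite{RB}]\label{conj}
On $\Z^d$, $d\ge2$, we have $\liminf_{t\to\infty}D(t)/t>0$ for all $h$, $p$ and $\rho$ as above.
\end{conjecture}

We do not prove Conjecture \ref{conj}. We prove a lower bound whose exponent, unlike $\gamma$, does not depend on the field.

\begin{thm}\label{lattice}
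Let $G=\Z^d$, $d\ge2$. For every field $h$, every $p\in(p_c,1)$ and every $\rho\in(0,1)$, there is $c>0$ such that for all large $t$,
\[
D(t)\ge c\,\frac{t^{(d-1)/(d+1)}}{\log t}.
\]
\end{thm}

Ramaswamy and Barma also predicted that the velocity need not increase with the field. On the Bethe lattice this follows from Theorem \ref{main} and Proposition \ref{strong} below.

There are exact computations for combs and for simplified trap models \cite{RB,DM,SG}, and a recent study of waiting times in dead ends \cite{IBSD}. On a percolation cluster no explicit steady state is available, and we know of no earlier rigorous lower bound on $D(t)$. In one dimension, exclusion does not rescue the current: when stretches of opposite bias are present, the gas separates into full and empty regions \cite{TB}. See Chayes and Liggett \cite{CL} for rigorous results on the line.

Such a separation is the obstacle here as well. In Sections \ref{sec:crit} and \ref{sec:path} we show that a small displacement forces approximate detailed balance. This uses entropy production, in the manner of Holley \cite{H} and of Guo, Papanicolaou and Varadhan \cite{GPV}; Shriver \cite{Sh} applied that method to sofic approximations. Sections \ref{sec:clusters}--\ref{sec:main} prove Theorem \ref{main}. There, separation is excluded by a theorem of Chifan and Ioana \cite{CI}. Sections \ref{sec:apriori}--\ref{sec:lattice} prove Theorem \ref{lattice} by bounding the size of the full and empty regions from above and from below in terms of the dissipation. Balancing dissipation against a length scale is familiar from the coarsening bounds of Kohn and Otto \cite{KO}. Section \ref{sec:strong} treats strong fields.

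Constants $c,C$ may depend on $G,h,p,\rho$. By {\bf mass transport} we mean the identity $\sum_x m(o,x)=\sum_x m(x,o)$, valid for every $\Gamma$-invariant $m\ge0$.

\section{A dissipation criterion for the velocity}\label{sec:crit}

For finite measures $\alpha,\beta$, let $H^2(\alpha,\beta)=\int(\sqrt{d\alpha}-\sqrt{d\beta})^2$ be the squared Hellinger distance. It decreases when both measures are restricted to a smaller $\sigma$-field, and it is the limit of its restrictions to an increasing generating sequence of $\sigma$-fields.

Let $\nu$ be the law of a particle configuration and let $e=\{x,y\}$ be an edge. Define a measure on configurations off $e$ by
\[
F_{xy}(\cdot)=q(x,y)\,\nu\big(\eta(x)=1,\ \eta(y)=0,\ \eta|_{e^c}\in\cdot\,\big),
\]
and put $\sigma_e(\nu)=H^2(F_{xy},F_{yx})$. Both measures have bounded mass. Hence $\sigma_e$ is bounded and, by Cauchy--Schwarz,
\begin{equation}\label{tv}
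\|F_{xy}-F_{yx}\|_{TV}\le C\sqrt{\sigma_e(\nu)}.
\end{equation}

Call a law $\mu$ of $(\omega,\eta)$ {\bf admissible} if it is $\Gamma$-invariant and $\omega$ has law $P_p$. Write $\mu_\omega$ for the conditional law of $\eta$. The {\bf current} and the {\bf dissipation} of $\mu$ are
\begin{align*}
J(\mu)&=\sum_{s\in S}h(s)e^{h(s)}\,\mu\big(\{o,s\}\text{ open},\ \eta(o)=1,\ \eta(s)=0\big),\\
\sigma(\mu)&=\sum_{e\ni o}\int\omega(e)\,\sigma_e(\mu_\omega)\,dP_p.
\end{align*}
Each term of $\sigma(\mu)$ is the squared Hellinger distance between $\omega(e)P_p(d\omega)F^\omega_{xy}(d\eta)$ and $\omega(e)P_p(d\omega)F^\omega_{yx}(d\eta)$. Restricting these measures to the coordinates of $(\omega,\eta)$ within distance $k$ of $o$ gives a quantity $\sigma^{(k)}(\mu)$. It is a continuous function of a finite marginal of $\mu$, and $\sigma^{(k)}\uparrow\sigma$. In particular, $\sigma$ is weakly lower semicontinuous.

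\begin{lemma}\label{entropy}
If $\Gamma$ is sofic, then for every $t$,
\[
\int_0^tJ(\mu_r)\,dr\ \ge\ A(t):=\int_0^t\sigma(\mu_r)\,dr .
\]
\end{lemma}

\begin{proof}
Soficity provides finite graphs $G_n=(V_n,E_n)$ of degree at most $|S|$ with the following properties. Their oriented edges are labelled by $S$, and reversing an edge inverts its label. For every $k$, the proportion of vertices whose labelled $k$-ball is isomorphic to that of $G$ tends to $1$.

On $G_n$, let $h(x,y)$ be the value of $h$ on the label of $(x,y)$, and run the process with rates $e^{h(x,y)}$. Fix the percolation configuration. Let $\nu_r$ be the law at time $r$, which has full support, and let ${\rm Ent}(r)$ be its Shannon entropy. For an open edge $\{x,y\}$ and a configuration $\zeta$ off this edge, write $a=F_{xy}(\zeta)$ and $b=F_{yx}(\zeta)$. The forward equation gives
\[
{\rm Ent}'(r)=\sum_{\{x,y\}\text{ open}}\ \sum_\zeta(a-b)\Big(\log\frac ab-2h(x,y)\Big).
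\]
We have $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$. Also ${\rm Ent}(t)\le{\rm Ent}(0)$, since the product measure has the largest entropy among laws with $\rho|V_n|$ particles on average. Summing over oriented open edges, we obtain
\[
\int_0^t\sum_{(x,y)}h(x,y)e^{h(x,y)}\nu_r\big(\eta(x)=1,\eta(y)=0\big)\,dr
\ \ge\ \int_0^t\sum_{(x,y)}\sigma_{\{x,y\}}(\nu_r)\,dr .
\]

Average over the percolation and divide by $|V_n|$. Up to time $t$, the process in a ball of fixed radius is determined by the data in a larger ball, except with a probability which tends to $0$ with the larger radius, uniformly in $n$. So the left side converges to $\int_0^tJ(\mu_r)\,dr$. For every $k$, the lower limit of the right side is at least $\int_0^t\sigma^{(k)}(\mu_r)\,dr$. Let $k\to\infty$.
\end{proof}

By mass transport, the expected number of jumps with label $s$ made by a particle starting at $o$ equals the expected number of jumps from $o$ to $s$. Therefore
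\begin{equation}\label{disp}
\rho\theta D(t)=\int_0^tJ(\mu_r)\,dr-\E\big(h(Z_t);\ \eta_0(o)=1,\ o\notin I\big).
\end{equation}
Given $\omega$, the mean of $|h(Z_t)|$ is at most $C$ times the minimum of $t$ and the diameter of the cluster. Hence the last term in (\ref{disp}) is $o(t)$. On $\Z^d$ it is bounded, because the diameter of a finite supercritical cluster has an exponential tail \cite{G}. Since particles stay in their clusters, mass transport also gives
\begin{equation}\label{mass}
\PP(\eta_t(o)=1)=\rho,\qquad \PP(\eta_t(o)=1,\ o\in I)=\rho\theta .
\end{equation}

\section{Bound for moving a particle along a path}\label{sec:path}

The next lemma extends approximate detailed balance from edges to paths. It is a weighted form of the usual moving particle estimate. We abbreviate $\nu(\eta(x)=i,\eta(y)=j)$ to $\nu_{xy}(ij)$.

\begin{lemma}\label{move}
Let $x,y$ be the ends of a self-avoiding path of length at most $L$, and let $\Delta=h(y)-h(x)$. For every law $\nu$,
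\[
\Big(\sqrt{\nu_{xy}(10)}-e^{-\Delta}\sqrt{\nu_{xy}(01)}\Big)^2\le C(L)\sum_{e\text{ on the path}}\sigma_e(\nu).
\]
\end{lemma}

\begin{proof}
Let $K$ be the vertex set of the path and let $m$ be the marginal of $\nu$ on $\{0,1\}^K$. Put
\[
\pi(\zeta)=\exp\Big(2\sum_{z\in K}(h(z)-h(x))\zeta(z)\Big),\qquad f=\sqrt{m/\pi}.
\]
Both $\pi$ and $1/\pi$ are bounded in terms of $L$. Let $\zeta^{zw}$ be $\zeta$ with the values at $z$ and $w$ exchanged. If $e=\{z,w\}$ is on the path, $\zeta(z)=1$ and $\zeta(w)=0$, then
\[
q(z,w)\pi(\zeta)\big(f(\zeta)-f(\zeta^{zw})\big)^2
=\Big(\sqrt{q(z,w)m(\zeta)}-\sqrt{q(w,z)m(\zeta^{zw})}\Big)^2\le\sigma_e(\nu).
\]
The exchange of $x$ and $y$ is a product of fewer than $2L$ exchanges along edges of the path. Hence $(f(\zeta)-f(\zeta^{xy}))^2\le C(L)\sum_e\sigma_e(\nu)$ for all $\zeta$. If $\zeta(x)=1$ and $\zeta(y)=0$, then
\[
\sqrt{m(\zeta)}-e^{-\Delta}\sqrt{m(\zeta^{xy})}=\sqrt{\pi(\zeta)}\,\big(f(\zeta)-f(\zeta^{xy})\big).
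\]
Take the $\ell^2$ norm over these $\zeta$ and use the triangle inequality.
\end{proof}

\section{Two properties of the infinite clusters}\label{sec:clusters}

In Sections \ref{sec:clusters}--\ref{sec:main}, $\Gamma$ is nonamenable. We use three known results.

\begin{itemize}
\item[(A)] (Lyons and Schramm \cite[Theorem 3.3 and Remark 3.4]{LS}.) Add to $\omega$ an independent labelling of the vertices and edges whose law is $\Gamma$-invariant. For every $\Gamma$-invariant measurable property of triples (cluster, $\omega$, labelling), a.s.\ either all infinite clusters have the property or none has it.
\item[(B)] (Benjamini, Lyons and Schramm \cite[Theorem 3.9]{BLS}.) There is a nonempty random subgraph $\omega'\subset\omega$ such that the law of $(\omega',\omega)$ is $\Gamma$-invariant and the edge isoperimetric constant $\iota(\omega')$ is a.s.\ positive.
\item[(C)] (Chifan and Ioana \cite[Theorem 1]{CI}.) Let $\cal R$ be a subrelation of the orbit relation of the shift on $[0,1]^\Gamma$, or a quotient of such a subrelation. Then the space splits into $\cal R$-invariant sets $X_0,X_1,\dots$ such that $\cal R$ is hyperfinite on $X_0$ and strongly ergodic on every other $X_i$.
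\end{itemize}
Strong ergodicity means that if sets $B_n$ are asymptotically invariant under every element of the full group, then their normalized measures can accumulate only at $0$ and $1$.

Let $X$ be the probability space of $\omega$, $\eta_0$ and two independent families of clocks. A {\bf factor} is a measurable $\Gamma$-equivariant map $X\to\{0,1\}^\Gamma$. The following is a form of strong indistinguishability; compare Martineau \cite{M}.

\begin{lemma}\label{strongerg}
Let $f_n$ be factors such that, for every $s\in S$,
\[
\PP\big(o\in I,\ \{o,s\}\text{ open},\ f_n(o)\ne f_n(s)\big)\to0 .
\]
Then $\min_{i=0,1}\PP(o\in I,\ f_n(o)=i)\to0$.
\end{lemma}

\begin{proof}
Let $\cal R$ relate a point of $X$ to its translates by $x^{-1}$, for $x$ in the cluster of $o$. The action on $X$ is essentially free and is an equivariant image of the shift on $[0,1]^\Gamma$, so (C) applies to $\cal R$. By (A) and the ergodicity of the action, $\cal R$ is ergodic on $\{o\in I\}$.

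It is not hyperfinite there. Otherwise there would be equivariant partitions of $I$ into finite sets for which the expected number of open edges at $o$ leaving the class of $o$ tends to $0$. Sample $\omega'$ as in (B), conditionally independently of the partitions given $\omega$. If a class contains $k$ vertices of $\omega'$, then at least $\iota(\omega')k$ open edges leave it. By mass transport, the expected number above is at least $\E(\iota(\omega');\,o\in\omega')>0$, a contradiction.

Thus $\cal R$ is strongly ergodic on $\{o\in I\}$. An element of the full group moves the root along an open path, whose length is bounded outside an event of arbitrarily small probability. So the sets $\{o\in I,f_n(o)=1\}$ are asymptotically invariant, and the lemma follows.
\end{proof}

The second property is that an infinite cluster has no distinguished height.

\begin{lemma}\label{level}
Suppose a measurable rule assigns real numbers $\lambda(K,\omega)$ to some of the infinite clusters $K$ of $\omega$, with an invariant domain, in such a way that
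\[
\lambda(xK,x\omega)=h(x)+\lambda(K,\omega)\qquad\text{for all }x\in\Gamma.
\]
Then a.s.\ no cluster is assigned a number.
\end{lemma}

\begin{proof}
Otherwise, by (A) and ergodicity, a.s.\ every infinite cluster is assigned one. Fix a positive integer $L$. Let $U$ be independent of $\omega$ and uniform on $\R/L\Z$, and label each vertex $x$ by $h(x)+U$. The law of this labelling is invariant, and translation by $x$ replaces $U$ by $U-h(x)$. Hence $\lambda(K,\omega)+U \pmod L$ is an invariant function. By (A), applied to rational arcs, it is the same for all infinite clusters.

As $L$ is arbitrary, $\lambda(K,\omega)$ does not depend on $K$. Its common value is a real random variable whose law is invariant under a nonzero translation. This is impossible.
\end{proof}

\section{The steady state}\label{sec:steady}

We use the basic coupling of Liggett \cite{L}, in which two configurations $\eta,\eta'$ are run with the same $\omega$ and the same clocks. A vertex carries a {\bf positive} or {\bf negative discrepancy} if $\eta-\eta'$ equals $1$ or $-1$ there. Discrepancies move along open edges, are never created, and annihilate in pairs of opposite sign.

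\begin{lemma}\label{steady}
The laws $\mu_t$ converge weakly to an admissible law $\mu$.
\end{lemma}

\begin{proof}
Given $a\ge0$, obtain $\eta'_0$ by running $\eta_0$ for time $a$ with the second family of clocks. Then run $\eta$ and $\eta'$ with the first family, so that $(\omega,\eta'_t)$ has law $\mu_{a+t}$. Put $d_a(t)=\PP(\eta_t(o)>\eta'_t(o))$. By (\ref{mass}), the two signs are equally likely at $o$, and this remains true on $\{o\in I\}$. It suffices to show that $\sup_ad_a(t)\to0$, since then all finite marginals of $\mu_t$ are Cauchy.

By mass transport, $d_a(t)-d_a(t')$ is the expected number of positive discrepancies annihilated at $o$ during $(t,t']$. In particular $d_a$ is nonincreasing. Suppose that $d_{a_n}(n)\ge\delta>0$ for all $n$. Choose integers $t_n<n$ with
\[
d_{a_n}(t_n)-d_{a_n}(t_n+1)\le1/n .
\]
From now on we look at the coupling with $a=a_n$ at time $t_n$. Let $B_r$ be the ball of radius $r$ around $o$ in the metric of $\omega$, and let $E_{n,r}$ be the event that $B_r$ contains discrepancies of both signs.

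\begin{claim}\label{both}
For every $r$, $\PP(E_{n,r})\le C(r)/n$.
\end{claim}

\begin{proof}
On $E_{n,r}$, take a shortest open path in $B_r$ from a positive discrepancy to a negative one. There are no discrepancies in its interior. A positive discrepancy at $x$ moves to an interior neighbor $y$ when $(x,y)$ rings, if $y$ is empty, and when $(y,x)$ rings, if $y$ is occupied. If $y$ carries a negative discrepancy, a ring of $(x,y)$ annihilates both. With conditional probability at least $c(r)$, the required rings occur in order during $(t_n,t_n+1]$, and no other clock touching $B_r$ rings. The expected number of annihilations within distance $r$ of $o$ in this interval is at most $C(r)/n$, and the claim follows.
\end{proof}

Let $r_n\to\infty$ so slowly that $\PP(E_{n,r_n})\to0$. A finite cluster contains equally many discrepancies of the two signs. Hence the probability that $o\notin I$ and $o$ carries a discrepancy tends to $0$. So each sign occurs at $o$, together with $\{o\in I\}$, with probability at least $\delta-o(1)$.

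Choose $k_n\in\{1,\dots,r_n\}$ such that the $\omega$-distance from $o$ to the nearest positive discrepancy equals $k_n$ with probability at most $1/r_n$. Let $f_n(x)=1$ if there is a positive discrepancy within $\omega$-distance $k_n$ of $x$, and $f_n(x)=0$ otherwise. The probability that a given edge is open and $f_n$ differs at its ends is at most $2/r_n$. A positive discrepancy at $o$ forces $f_n(o)=1$. Outside $E_{n,r_n}$, a negative one forces $f_n(o)=0$. This contradicts Lemma \ref{strongerg}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We first identify the laws without dissipation.

\begin{lemma}\label{frozen}
If $\mu$ is admissible and $\sigma(\mu)=0$, then $\mu$-a.s.\ $\eta$ is constant on each infinite cluster.
\end{lemma}

\begin{proof}
Let $\nu=\mu_\omega$ and $u(x)=\nu(\eta(x)=1)$. By invariance, $u$ can be chosen to depend equivariantly on $\omega$. Almost surely $\sigma_e(\nu)=0$ for every open edge. For $x,y$ in the same cluster and $\Delta=h(y)-h(x)$, Lemma \ref{move} gives
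\begin{equation}\label{balance}
\nu_{xy}(01)=e^{2\Delta}\nu_{xy}(10),\qquad u(y)-u(x)=(e^{2\Delta}-1)\,\nu_{xy}(10).
\end{equation}
So on each cluster $u$ is a nondecreasing function of $h$.

Fix a rational $a$. To every infinite cluster $K$ which contains both a vertex with $u\le a$ and a vertex with $u>a$, assign the finite number $\sup\{h(x):x\in K,\ u(x)\le a\}$. By Lemma \ref{level}, there is no such cluster. Hence $u$ is constant on each infinite cluster. By (\ref{balance}), $\eta(x)=\eta(y)$ a.s.\ whenever $x,y$ lie in one infinite cluster and $h(x)\neq h(y)$. Lemma \ref{level} also shows that $h$ is not constant on any infinite cluster. Two vertices of equal height can therefore be compared through a third vertex of a different height.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be the limit in Lemma \ref{steady}. Since $J$ is continuous and $\sigma$ is lower semicontinuous, (\ref{disp}) and Lemma \ref{entropy} give
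\[
\lim_{t\to\infty}\frac{\rho\theta D(t)}t=J(\mu)\ge\liminf_{t\to\infty}\sigma(\mu_t)\ge\sigma(\mu).
\]
Suppose that $\sigma(\mu)=0$. The event $\{o\in I\}$ can be approximated in $P_p$-measure by cylinder events, so Lemma \ref{frozen} yields
\[
\PP\big(o\in I,\ \{o,s\}\text{ open},\ \eta_n(o)\ne\eta_n(s)\big)\to0\qquad\text{for every }s\in S.
\]
Apply Lemma \ref{strongerg} with $f_n=\eta_n$. By (\ref{mass}) we get $\theta\min(\rho,1-\rho)=0$, which is false.
\end{proof}

\section{An a priori bound on density fluctuations}\label{sec:apriori}

In Sections \ref{sec:apriori}--\ref{sec:lattice}, $G=\Z^d$ and $h(x)=\ell\cdot x$. Lemma \ref{strongerg} fails here, and the following estimate takes its place. Its proof shows that the influence of an edge is controlled by the dissipation on that edge.

\begin{lemma}\label{variance}
For every finite $\Lambda\subset\Z^d$ and all $r\le t$,
\[
\Var\Big(\sum_{z\in\Lambda}\eta_r(z)\Big)\le C\,|\Lambda|\,(1+t)\,(1+A(t)).
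\]
\end{lemma}

\begin{proof}
Write $Y=\sum_{z\in\Lambda}\eta_r(z)$. We first bound $\E\Var(Y\mid\omega)$, using the Efron--Stein inequality \cite{ES} for $\eta_0$ and its Poisson analogue \cite[Theorem 18.7]{LP} for the clocks. They bound the conditional variance by the mean squared effects on $Y$ of flipping one value $\eta_0(x)$ and of adding one ring. The former are summed over $x$, and the latter are integrated against the intensity of the clocks on $[0,r]$.

By the basic coupling, either change alters $\eta_r$ on a set $W$ of at most two vertices. Its squared effect is therefore at most $2|W\cap\Lambda|$. By translation invariance, the sum of $\E|W\cap\Lambda|$ over all translates of a given change is $|\Lambda|\,\E|W|\le2|\Lambda|$. Thus
\begin{equation}\label{thermal}
\E\Var(Y\mid\omega)\le C|\Lambda|(1+t).
\end{equation}

Next we consider $u(z)=\E(\eta_r(z)\mid\omega)$. For an edge $e=\{x,y\}$, let $\delta_e(z)$ be the difference between the values of $u(z)$ with $e$ open and with $e$ closed. Put $Q_e=\sum_z|\delta_e(z)|$.

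\begin{claim}\label{influence}
$\E Q_e^2\le CtA(t)$.
\end{claim}

\begin{proof}
Fix $\omega$ off $e$. Let $T^+$ and $T^-$ be the semigroups with $e$ open and closed, and let $\nu_s$ be the law at time $s$ with $e$ open. The generators differ by the bounded operator $L_e$ of jumps across $e$. Let $g(\eta)=\sum_z\varphi(z)\eta(z)$, where $\varphi$ has finite support and $|\varphi|\le1$. Duhamel's formula gives
\[
\sum_z\varphi(z)\delta_e(z)=\int_0^r\nu_s(L_eg_s)\,ds,\qquad g_s=T^-_{r-s}g .
\]
Listing the values at $x$ and $y$ first, we have
\[
\nu_s(L_eg_s)=\int\big(g_s(0,1,\zeta)-g_s(1,0,\zeta)\big)\,(F_{xy}-F_{yx})(d\zeta).
\]
By the basic coupling, the integrand is at most $2$ in absolute value. Using (\ref{tv}) and taking the supremum over $\varphi$, we get $Q_e\le C\int_0^t\sqrt{\sigma_e(\nu_s)}\,ds$. Since $Q_e$ does not depend on $\omega(e)$, Cauchy--Schwarz gives $p\,\E Q_e^2=\E(\omega(e)Q_e^2)\le CtA(t)$.
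\end{proof}

By the Efron--Stein inequality for $\omega$ and translation invariance,
\[
\Var\E(Y\mid\omega)\le\sum_e\E\Big(\sum_{z\in\Lambda}\delta_e(z)\Big)^2
\le\sum_{z\in\Lambda}\sum_e\E\big(Q_e|\delta_e(z)|\big)
=|\Lambda|\sum_{i=1}^d\E Q_{\{0,e_i\}}^2 .
\]
Combine this with Claim \ref{influence} and (\ref{thermal}).
\end{proof}

\section{Renormalization}\label{sec:renorm}

We now show that a small dissipation makes the configuration nearly constant on the infinite cluster over long distances.

\begin{lemma}\label{order}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for every admissible $\mu$, every $R\ge2$ and all $x,y$ with $\|x-y\|_\infty\le R$,
\[
\mu\big(x,y\in I,\ \eta(x)=1,\ \eta(y)=0\big)\le\varepsilon+C_\varepsilon\,\sigma(\mu)\,R\log R .
\]
\end{lemma}

The constant in Lemma \ref{move} grows quickly with $L$, so we apply that lemma only to steps of bounded length which advance along the field. Chains of boxes advancing in this way were used for a single walk in \cite{BGP}.

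Fix $v\in\Z^d$ with $h(v)\ge4\|\ell\|_1+1$, and put $M=\|v\|_\infty+2$. Let $N$ be a large even integer, to be chosen later. In this section $C$ may depend on $N$. For $z\in\Z^d$ let $B(z)=Nz+[-N,N]^d$.

\begin{defn}
The box $B(z)$ is {\bf regular} if the restriction of $\omega$ to it has a cluster $K(z)$ which meets all faces, and no other cluster of diameter at least $N/2$. The site $z$ is {\bf good} if $B(z')$ is regular whenever $\|z'-z\|_\infty\le M$. Otherwise it is {\bf bad}.
\end{defn}

A box is regular with probability tending to $1$ as $N\to\infty$; see \cite[Section 7.4]{G}. The range of dependence of the good sites does not depend on $N$. So there is $\alpha=\alpha(N)\to0$ such that any $m$ distinct sites are all bad with probability at most $\alpha^m$. We assume $\alpha\le1/18$.

The clusters $K(\cdot)$ of two regular boxes with adjacent indices intersect, because each crosses the overlap. Hence, if $z$ is good, the clusters $K(z')$ with $\|z'-z\|_\infty\le M$ form one connected open graph $K^*(z)$ of bounded size. Let $\tau(z)$ be the sum of $\sigma_e(\mu_\omega)$ over the open edges in the corresponding boxes, so that $\E\tau(z)\le C\sigma(\mu)$. Put $\nu=\mu_\omega$ and $\kappa=2e^{-2N}<1/2$. By Lemma \ref{move},
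\begin{equation}\label{step}
\nu_{xy}(10)\le\kappa\,\nu_{xy}(01)+C\tau(z)
\end{equation}
whenever $z$ is good, $x,y\in K^*(z)$ and $h(y)-h(x)\ge N$. By the choice of $v$, the last condition holds for all $x\in B(z')$ and $y\in B(z'')$ with $\|z''-z'-v\|_1\le2$.

Let $\xi(z)$ be the value of $\eta$ at the lexicographically first vertex of $K(z)$ if $B(z)$ is regular, and let $\xi(z)=0$ otherwise. The field $\xi$ is stationary under $\mu$.

\begin{claim}\label{chain}
For $w\in\{v,v+e_1,\dots,v+e_d\}$ and $n\ge1$,
\[
\mu\big(\xi(0)\ne\xi(nw)\big)\le72\alpha+4\kappa+C\sigma(\mu)\,n\log(n+1).
\]
\end{claim}

\begin{proof}
Choose a coordinate vector $w'$ which is not parallel to $w$, and identify $(k,j)\in\Z^2$ with the site $kw+jw'$. We construct a chain of good sites by the argument of Lipschitz percolation \cite{DDGHS}.

Call a site {\bf reachable} if it is the end of a self-avoiding path which starts in the row $j=-1$ and uses only two kinds of steps: steps $(\pm1,-1)$, and steps $(0,1)$ onto bad sites. A path to $(k,j)$, $j\geq 0$, with $m$ steps of the first kind has $m+j+1$ steps of the second kind. So $(k,j)$ is reachable with probability at most
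\[
\sum_{m\ge0}3^{2m+j+1}\alpha^{m+j+1}\le2(3\alpha)^{j+1}.
\]
Let $\Phi(k)\ge0$ be one more than the largest $j$ for which $(k,j)$ is reachable. The reachable set is closed under the allowed steps. Therefore $z_k=(k,\Phi(k))$ is good and $|\Phi(k+1)-\Phi(k)|\le1$. Moreover, $P_p(\Phi(k)>j)\le4(3\alpha)^{j+1}$.

Let $W=\lceil\log(n+1)\rceil$. Outside an event of probability at most $36\alpha$, we have $\Phi(0)=\Phi(n)=0$ and $\Phi(k)\le W$ for $0\le k\le n$. Fix such an $\omega$, and for $0\le k<n$ put
\[
b_k=\nu\big(\xi(z_k)=1,\ \xi(z_{k+1})=0\big),\qquad
a_k=\nu\big(\xi(z_k)=0,\ \xi(z_{k+1})=1\big).
\]
The sum $\sum_k(a_k-b_k)$ telescopes and is at most $1$. By (\ref{step}),
\[
\sum_kb_k\le\kappa\Big(1+\sum_kb_k\Big)+C\sum_k\tau(z_k).
\]
Hence
\[
\nu\big(\xi(0)=1,\ \xi(nw)=0\big)\le\sum_kb_k\le2\kappa+C\sum_{k=0}^{n-1}\sum_{j=0}^W\tau(kw+jw').
\]
Now average over $\omega$. Since $\xi(0)$ and $\xi(nw)$ have the same mean under $\mu$, the patterns $10$ and $01$ are equally likely, and the claim follows.
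\end{proof}

\begin{proof}[Proof of Lemma \ref{order}]
Choose $z,z'$ with $\|x-Nz\|_\infty\le N/2$ and $\|y-Nz'\|_\infty\le N/2$. If $z$ is good and $x\in I$, then $x\in K(z)$, and similarly for $y$. So (\ref{step}) gives
\begin{align*}
\mu\big(x\in I,\ \eta(x)=1,\ \xi(z+v)=0\big)&\le\alpha+\kappa+C\sigma(\mu),\\
\mu\big(y\in I,\ \xi(z'-v)=1,\ \eta(y)=0\big)&\le\alpha+\kappa+C\sigma(\mu).
\end{align*}
The vector $z'-z-2v$ is an integer combination of $v,v+e_1,\dots,v+e_d$ with coefficients of size at most $CR$. By stationarity and $d+1$ applications of Claim \ref{chain},
\[
\mu\big(\xi(z+v)\ne\xi(z'-v)\big)\le(d+1)(72\alpha+4\kappa)+C\sigma(\mu)R\log R .
\]
The event in the lemma is contained in the union of these three events. Choose $N$ so large that the terms in $\alpha$ and $\kappa$ add up to at most $\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{lattice}}\label{sec:lattice}

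Let $\Lambda$ be a cube with $R^d$ vertices, and let $Y_r$ be the number of particles in $\Lambda\cap I$ at time $r$. The number of particles in $\Lambda\setminus I$ differs from its initial value by at most the number of vertices of $\Lambda$ whose cluster is finite and leaves $\Lambda$. The mean of the latter number is $o(R^d)$. By the ergodic theorem, the initial value is $(\rho(1-\theta)+o(1))R^d$ and $|\Lambda\cap I|=(\theta+o(1))R^d$, both in $L^1$. Together with (\ref{mass}) and Lemma \ref{variance}, this gives
\[
\E\,\big|R^{-d}Y_r-\rho\theta\big|\le o(1)+C\sqrt{R^{-d}(1+t)(1+A(t))}\qquad\text{for all }r\le t,
\]
where $o(1)\to0$ as $R\to\infty$, uniformly in $r$ and $t$.

Let $R$ be the least integer with $R^d\ge C_0(1+t)(1+A(t))$. If the constant $C_0$ is large enough, then for all $r\le t$,
\[
\E\big(Y_r(|\Lambda\cap I|-Y_r)\big)\ge\tfrac12\rho(1-\rho)\theta^2R^{2d}.
\]
The left side is the sum over $x,y\in\Lambda$ of the probabilities in Lemma \ref{order}, with $\mu=\mu_r$. Taking $\varepsilon=\rho(1-\rho)\theta^2/4$ there, we find $\sigma(\mu_r)\ge c/(R\log R)$ for all $r\le t$.

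Since $\sigma$ is bounded, $A(t)\le Ct$, and so $\log R\le C\log t$ for $t\ge2$. Integrating over $r$ yields
\[
A(t)\,(1+A(t))^{1/d}\ge c\,\frac{t^{1-1/d}}{\log t}.
\]
Hence $A(t)\to\infty$, and $A(t)\ge c\,t^{(d-1)/(d+1)}(\log t)^{-d/(d+1)}$ for large $t$. By Lemma \ref{entropy} and (\ref{disp}), $\rho\theta D(t)\ge A(t)-C$. This proves the theorem. \qed

\section{Strong fields}\label{sec:strong}

We return to a general Cayley graph and write $h=\beta g$, where $g$ is a fixed field and $\beta>0$. Then $D(t)/\beta$ is the displacement measured in fixed units. Let $\psi(x)$ be the supremum of $g$ over the vertices which can be reached from $x$ by an open path along which $g$ never decreases.

\begin{prop}\label{strong}
If $\E\psi(o)<\infty$, then there are $c,C>0$, independent of $\beta$, such that
\[
\limsup_{t\to\infty}\frac{D(t)}{\beta t}\le Ce^{-c\beta}.
\]
\end{prop}

\begin{proof}
A jump from $x$ to $y$ with $g(y)\ge g(x)$ does not increase $\psi$. A jump with $g(y)<g(x)$ increases it by at most $\psi(y)-g(y)$. Such a jump has rate at most $e^{-c\beta}$, where $c$ is the least nonzero value of $|g|$ on $S$. Since $g\le\psi$, mass transport gives
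\[
\rho\theta D(t)/\beta\le\big(1+|S|e^{-c\beta}t\big)\,\E\psi(o).\qedhere
\]
\end{proof}

On the Bethe lattice, $p_c=1/(2d-1)$. A path along which $g$ never decreases avoids at least one element of $S$. By the Perron--Frobenius theorem, the number of such self-avoiding paths grows at an exponential rate $b<2d-1$. Thus $\E\psi(o)<\infty$ for $p_c<p<1/b$. For these $p$ and every density, Theorem \ref{main} and Proposition \ref{strong} show that the drift velocity is positive for all $\beta$ and tends to $0$ as $\beta\to\infty$.

\begin{thebibliography}{99}
\small

\bibitem{BD} M. Barma and D. Dhar, Directed diffusion in a percolation network. {\it J. Phys. C} {\bf 16} (1983).

\bibitem{BLS} I. Benjamini, R. Lyons and O. Schramm, Percolation perturbations in potential theory and random walks. In {\it Random Walks and Discrete Potential Theory}, Cambridge Univ. Press, 1999.

\bibitem{BGP} N. Berger, N. Gantert and Y. Peres, The speed of biased random walk on percolation clusters. {\it Probab. Theory Related Fields} {\bf 126} (2003).

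\bibitem{CL} L. Chayes and T. M. Liggett, One dimensional nearest neighbor exclusion processes in inhomogeneous and random environments. {\it J. Stat. Phys.} {\bf 129} (2007).

\bibitem{CI} I. Chifan and A. Ioana, Ergodic subequivalence relations induced by a Bernoulli action. {\it Geom. Funct. Anal.} {\bf 20} (2010).

\bibitem{DM} T. Demaerel and C. Maes, Death and resurrection of a current by disorder, interaction or activity. arXiv:1804.06780.

\bibitem{DDGHS} N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and M. Scheutzow, Lipschitz percolation. {\it Electron. Commun. Probab.} {\bf 15} (2010).

\bibitem{ES} B. Efron and C. Stein, The jackknife estimate of variance. {\it Ann. Statist.} {\bf 9} (1981).

\bibitem{FH} A. Fribergh and A. Hammond, Phase transition for the speed of the biased random walk on the supercritical percolation cluster. {\it Comm. Pure Appl. Math.} {\bf 67} (2014).

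\bibitem{G} G. Grimmett, {\it Percolation}, 2nd ed. Springer, 1999.

\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions. {\it Comm. Math. Phys.} {\bf 118} (1988).

\bibitem{H} R. Holley, Free energy in a Markovian model of a lattice spin system. {\it Comm. Math. Phys.} {\bf 23} (1971).

\bibitem{IBSD} C. Iyer, M. Barma, H. Singh and D. Dhar, Asymmetric simple exclusion process on the percolation cluster: waiting time distribution in side branches. {\it Phys. Rev. Lett.} {\bf 134} (2025).

\bibitem{KO} R. V. Kohn and F. Otto, Upper bounds on coarsening rates. {\it Comm. Math. Phys.} {\bf 229} (2002).

\bibitem{LP} G. Last and M. Penrose, {\it Lectures on the Poisson Process}. Cambridge Univ. Press, 2017.

\bibitem{L} T. M. Liggett, Coupling the simple exclusion process. {\it Ann. Probab.} {\bf 4} (1976).

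\bibitem{LS} R. Lyons and O. Schramm, Indistinguishability of percolation clusters. {\it Ann. Probab.} {\bf 27} (1999).

\bibitem{M} S. Martineau, Ergodicity and indistinguishability in percolation theory. {\it Enseign. Math.} {\bf 61} (2015).

\bibitem{RB} R. Ramaswamy and M. Barma, Transport in random networks in a field: interacting particles. {\it J. Phys. A} {\bf 20} (1987).

\bibitem{SG} M. Sarkar and S. Gupta, Asymmetric simple exclusion process on a random comb: transport properties in the stationary state. arXiv:2502.11931.

\bibitem{Sh} C. Shriver, Free energy, Gibbs measures, and Glauber dynamics for nearest-neighbor interactions on trees. arXiv:2011.00653.

\bibitem{Sz} A.-S. Sznitman, On the anisotropic walk on the supercritical percolation cluster. {\it Comm. Math. Phys.} {\bf 240} (2003).

\bibitem{TB} G. Tripathy and M. Barma, Driven lattice gases with quenched disorder: exact results and different macroscopic regimes. {\it Phys. Rev. E} {\bf 58} (1998).

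\bibitem{W} B. Weiss, Sofic groups and dynamical systems. {\it Sankhy\=a Ser. A} {\bf 62} (2000).

\end{thebibliography}

\end{document}
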